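# The monodromy group of every sparse polynomial system, with any set of moving coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sparse trace test of Brysiewicz and Burr rests on a sufficient condition for a restricted monodromy group to be the full symmetric group. We compute this group for all supports of positive mixed volume, including lacunary and triangular ones, and for every set of moving coefficients. It is cut out of a generalized wreath product by explicit linear conditions, which come from the formula for the product of the roots. When all coefficients move, this determines the Galois group of an arbitrary general sparse system and solves a problem of Esterov and Lang.

## 1. Introduction

Let $\mathcal A=(A_1,\dots,A_n)$ be finite subsets of $M=\mathbb Z^n$ with mixed volume $\mathrm{MV}(\mathcal A)>0$, translated so that $0\in A_i$. We regard $\mathcal A$ as the set of pairs $(i,\alpha)$ with $\alpha\in A_i$. A point $c\in\mathbb C^{\mathcal A}$ is the system $\sum_\alpha c_{i,\alpha}x^\alpha=0$, $i\in[n]$.

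Fix a generic $f\in\mathbb C^{\mathcal A}$, with root set $V\subset(\mathbb C^*)^n$. For a set $\mathcal B\subseteq\mathcal A$ of *moving* coefficients, the *restricted monodromy group* $G_{\mathcal B}$ consists of the permutations of $V$ induced by loops in $f+\mathbb C^{\mathcal B}$. In particular, $G_{\mathcal A}$ is the Galois group of the general system.

For $I\subseteq[n]$, let $L_I$ be the lattice generated by the $A_i$ with $i\in I$. The tuple $\mathcal A$ is *lacunary* if $L_{[n]}\ne M$. It is *triangular* if $\operatorname{rk}L_I=|I|$ for some nonempty proper subset $I$.

### Previous results

- Esterov [E] proved that $G_{\mathcal A}=\mathrm{Sym}(V)$ if $\mathcal A$ is neither lacunary nor triangular.
- Brysiewicz and Burr [BB] proved that $G_{\mathcal B}=\mathrm{Sym}(V)$ if $\mathcal A$ is not lacunary and the moving exponents of every equation have an $n$-dimensional convex hull. This is the main theorem behind their test.
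- Barnhart, Brysiewicz, Burr and Yahl [BBBY] proved that a transitive generic restriction containing a transposition has full symmetric monodromy exactly when the unrestricted cover does. In Esterov's setting, they deduced that one moving coefficient suffices.
- For lacunary, non-triangular $\mathcal A$, Esterov and Lang [EL1] gave conditions for $G_{\mathcal A}$ to be the expected wreath product and showed that it can be smaller. They asked for the group in the remaining lacunary and triangular cases.
- In [EL2], Esterov and Lang treated triangular systems in two variables and identified the product of the roots as an obstruction. They note that the general problem is open even for $n=2$. See also the survey [SY].

I also recall an announcement by Yahl on lacunary, non-triangular systems, which I have not been able to consult. It may overlap with the case $\mathcal B=\mathcal A$ of Corollary 2.

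### What is new

Theorem 1 determines $G_{\mathcal B}$ for **all** $\mathcal A$ and **all** $\mathcal B$. Corollary 4 replaces the sufficient conditions of [BB] and [BBBY] by a necessary and sufficient one. Section 7 lists all false positives of the trace test for non-triangular supports whose reduced system has at least two roots. It also gives an exact validity criterion for a class of triangular supports. We do not give a validity criterion for the trace test on all supports.

The proof uses Harris's method of transpositions and double transitivity [H]. From Esterov and Lang we take the ideas of recording how roots wind around the torus and of following their product. The tight sets below are the BK-subtuples of [P].

## 2. The main theorem

Put $N=\mathrm{Hom}(M,\mathbb Z)$ and $\mathbf e(t)=\exp(2\pi\sqrt{-1}\,t)$. For a complex linear functional $z$ on a lattice, $\mathbf e(z)$ is the character $m\mapsto\mathbf e(\langle z,m\rangle)$. Logarithms are always taken with respect to $\mathbf e$.

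Let $Z=\{z\in\mathrm{Hom}(M,\mathbb C):\mathbf e(z)\in V\}$, so that $V=Z/N$. We compute the group $\widetilde G_{\mathcal B}$ of permutations of $Z$ induced by loops in $f+\mathbb C^{\mathcal B}$. Its image in $\mathrm{Sym}(V)$ is $G_{\mathcal B}$.

### 2.1 Blocks

Since $\mathrm{MV}(\mathcal A)>0$, we have $\operatorname{rk}L_I\ge|I|$ for all $I$. Call $I$ *tight* if equality holds, and let $M_I$ be the saturation of $L_I$ in $M$. For tight $I$ and $J$,
$$|I\cup J|+|I\cap J|\le \operatorname{rk}M_{I\cup J}+\operatorname{rk}M_{I\cap J}\le\operatorname{rk}(M_I+M_J)+\operatorname{rk}(M_I\cap M_J)=|I|+|J|.$$
So $I\cup J$ and $I\cap J$ are tight, and $M_{I\cap J}=M_I\cap M_J$. We may therefore define:

- $I(\Lambda)$, the smallest tight set $I$ with $\Lambda\subseteq M_I$, for any sublattice $\Lambda\subseteq M$;
- $F$, the largest tight set of equations with no moving coefficient.

Fix a maximal chain $\emptyset=I_0\subsetneq\dots\subsetneq I_r=[n]$ of tight sets. Its *blocks* are $J_p=I_p\setminus I_{p-1}$. Every tight set $I$ is a union of blocks, because $(I\cap I_p)\cup I_{p-1}$ is tight. Call block $p$ *frozen* if $J_p\subseteq F$.

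Put $\Lambda_p=L_{J_p}\cap M_{I_{p-1}}$. The quotient $L_{J_p}/\Lambda_p$ is free of rank $|J_p|$. Choose a splitting
$$L_{J_p}=\Lambda_p\oplus Q_p,$$
write $\alpha\mapsto\bar\alpha$ for the projection to $Q_p$, and put $N_p=\mathrm{Hom}(Q_p,\mathbb Z)$.

The projected tuple $\bar{\mathcal A}_p=(\bar A_i)_{i\in J_p}$ generates $Q_p$. It is not triangular, by maximality of the chain. Let $d_p\ge1$ be its mixed volume in $Q_p$.

For tight $I$, the sum $\bigoplus_{J_p\subseteq I}Q_p$ has rank $|I|$, and so has finite index in $M_I$. In particular, $Q=\bigoplus_pQ_p$ has finite index in $M$.

### 2.2 Walls

For a family $\Gamma$ of finite sets, let $L[\Gamma]$ be the lattice generated by differences of points in the same set.

For primitive $w\in N_p$, let $\bar A_i^w$ be the subset of $\bar A_i$ where $w$ is minimal. Suppose there is exactly one minimal $E\subseteq J_p$ for which $\Gamma=(\bar A_i^w)_{i\in E}$ satisfies $\operatorname{rk}L[\Gamma]<|E|$. We then call $\Gamma=\Gamma(w)$ a *wall* of block $p$. Such $w$ are facet normals of the Minkowski sum of the $\mathrm{conv}(\bar A_i)$, so there are finitely many. Put
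$$e_w=[L[\Gamma]^{\rm sat}:L[\Gamma]]\cdot\mathrm{MV}\big((\bar A_i^w)_{i\in J_p\setminus E}\big),\qquad \nu_\Gamma=\sum_{w:\,\Gamma(w)=\Gamma}e_w\,w\in N_p .$$
The saturation is taken in $Q_p$. The mixed volume is taken in $(Q_p\cap w^\perp)/L[\Gamma]^{\rm sat}$ after translation. An empty mixed volume equals $1$.

Let $R_\Gamma$ be the irreducible sparse resultant of $\Gamma$, a polynomial in variables $g_{i,a}$ with $(i,a)\in\Gamma$. Choose one of its monomials $\prod g_{i,a}^{k_{i,a}}$; one can be read off from a mixed subdivision [St]. Choose $\lambda_{i,a}\in\Lambda_p$ with $a+\lambda_{i,a}\in A_i$. Put
$$\widetilde\Gamma=\{(i,\alpha)\in\mathcal A:i\in J_p,\ (i,\bar\alpha)\in\Gamma\},\qquad \Lambda_\Gamma=L[\widetilde\Gamma]\cap\Lambda_p,\qquad \mu_\Gamma=\sum k_{i,a}\lambda_{i,a}.$$
The wall $\Gamma$ is *active* if $\widetilde\Gamma\cap\mathcal B\ne\emptyset$ or $\Lambda_\Gamma\not\subseteq M_F$.

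### 2.3 A combinatorial model of the roots

Let
$$\mathcal Z=\prod_{p=1}^r\big([d_p]\times N_p\big).$$
We write its elements as $\zeta=(j,v)$ and call $(j_p,v_p)$ the *level-$p$* coordinate. The vector $v\in\mathrm{Hom}(Q,\mathbb Z)$ extends to a rational functional on $M$. The subgroup $N\subseteq\mathrm{Hom}(Q,\mathbb Z)$ acts on $\mathcal Z$ by translating $v$.

For a sublattice $\Lambda$, write $(j,v)\sim_\Lambda(j',v')$ if
$$j_q=j'_q\text{ whenever }J_q\subseteq I(\Lambda),\quad\text{and}\quad v-v'\text{ is integral on }\Lambda+L_{I(\Lambda)}.$$
Let $S_p$ and $S_\Gamma$ be the finite quotients of $\mathcal Z$ by $\sim_{\Lambda_p}$ and $\sim_{\Lambda_\Gamma}$. For a wall $\Gamma$ of block $p$, we regard functions on $S_\Gamma$ as functions on $S_p$, through the natural map $S_p\to S_\Gamma$.

Choose a representative $(j^s,v^s)$ of each $s\in S_p$. For $\zeta=(j,v)$ of class $s$, put
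$$\kappa_p(\zeta)=\sum_\Gamma\langle v-v^s,\mu_\Gamma\rangle\,\nu_\Gamma\in N_p,$$
where $\Gamma$ runs over the walls of block $p$. Both $s$ and $\kappa_p(\zeta)$ depend only on the levels of $\zeta$ below $p$.

**Theorem 1.** There is an $N$-equivariant bijection $Z\cong\mathcal Z$ with the following property. For every $\mathcal B\subseteq\mathcal A$, the group $\widetilde G_{\mathcal B}$ consists exactly of the maps $\sigma:\mathcal Z\to\mathcal Z$ that satisfy (W) and (V) for every $p$.

**(W)** There are elements $\sigma_s=(u_s,\pi_s)\in N_p\wr\mathfrak S_{d_p}$, indexed by $s\in S_p$, such that for $\zeta=(j,v)$ of class $s$, the level-$p$ coordinate of $\sigma\zeta$ is
$$\big(\pi_s(j_p),\ v_p+u_s(j_p)\big).$$
If block $p$ is frozen, all $\sigma_s$ are trivial.

**(V)** If block $p$ is not frozen, there are functions $t_\Gamma:S_\Gamma\to\mathbb Z$, one for each active wall of the block, such that for all $s\in S_p$ and all $\zeta$ of class $s$,
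$$\sum_{j=1}^{d_p}u_s(j)=\kappa_p(\sigma\zeta)-\kappa_p(\zeta)+\sum_{\Gamma\text{ active}}t_\Gamma(s)\,\nu_\Gamma .$$

These conditions can be solved level by level. Given a solution on the levels below a non-frozen block $p$, one may choose the $\pi_s$, the $t_\Gamma$, and the $u_s(j)$ with $j<d_p$ arbitrarily. Then (V) determines $u_s(d_p)$.

### 2.4 Consequences and examples

**Corollary 2.** Suppose $\mathcal A$ is not triangular and $\mathcal B\neq\emptyset$. Put $K=\mathrm{Hom}(L_{[n]},\mathbb Z)/N$ and $d=\mathrm{MV}(\mathcal A)/|K|$. Let $K_{\mathcal B}\subseteq K$ be generated by the $\nu_\Gamma$ with $\Gamma\cap\mathcal B\ne\emptyset$. Then
$$G_{\mathcal B}=\Big\{(u,\pi)\in K\wr\mathfrak S_d:\ \sum_ju(j)\in K_{\mathcal B}\Big\}.$$

**Corollary 3.** Suppose $Q=M$. Then $V=\prod_p[d_p]$, and $G_{\mathcal B}$ is a generalized wreath product. It fixes the frozen coordinates. It permutes each other coordinate $j_p$ by a permutation that may depend arbitrarily on the $j_q$ with $J_q\subseteq I(\Lambda_p)$.

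**Corollary 4.** Let $D=\mathrm{MV}(\mathcal A)$, and let $D_F$ be the mixed volume of $(A_i)_{i\in F}$ in $M_F$. Then $G_{\mathcal B}$ has $D_F$ orbits. It equals $\mathrm{Sym}(V)$ if and only if $D_F=1$ and either $D=2$ or $D=d_p$ for some $p$.

**Example A.** Let $A_1=A_2=\{(0,0),(2,0),(0,2),(2,2),(1,1)\}$. Then $K=\mathbb Z/2$, $d=4$, and all four vectors $\nu_\Gamma$ lie in $N$. So $G_{\mathcal B}$ is the Weyl group of type $D_4$ for every nonempty $\mathcal B$. For $\mathcal B=\mathcal A$ this agrees with [EL1].

**Example B.** Take dense polynomials $f_1(x_1)$ and $f_2(x_2)$ of degrees $a$ and $b$, and
$$f_3=(c_0+c_1x_2)+(c_2+c_3x_1)x_3^m.$$
Then $S_3=[a]\times[b]$, and (V) reads $u_{(j_1,j_2)}=t(j_2)-t'(j_1)$. Hence
$$G_{\mathcal A}=(\mathbb Z/m)^{a+b-1}\rtimes(\mathfrak S_a\times\mathfrak S_b).$$
Moving only $c_0$ gives $(\mathbb Z/m)^b$. Moving only one coefficient of $f_1$ gives $(\mathbb Z/m)\wr\mathfrak S_a$.

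**Example C.** For the system $q_0+q_1y^6=(c_0+c_1y^2)+(c_2+c_3y^3)x^m=0$, the theorem gives $|G_{\mathcal A}|=6m^4$. Indeed, the six values of $x^m$ are built from only three numerators and two denominators. The summary of the "non-sharp" case in the introduction of [EL2] would give $6m^6$, so it appears to need an extra hypothesis. We use no result of [EL2].

## 3. Quoted results

Fix a block $p$. Let $\Delta_p\subset\mathbb C^{\bar{\mathcal A}_p}$ be the Zariski closure of the set of systems $g$ such that $g$ has a degenerate root, or some face system $g^w$ with $w\ne0$ has a root. Roots are always taken in the torus.

**Bernstein [Be].** The subvariety $\Delta_p$ is proper. Every $g\notin\Delta_p$ has exactly $d_p$ roots $\eta_1,\dots,\eta_{d_p}$.

**Sturmfels [St, §1].** The closure of $\{g:g^w\text{ has a root}\}$ is irreducible. It is a hypersurface exactly when $w$ defines a wall $\Gamma$, and its equation is then $R_\Gamma$.

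**D'Andrea–Sombra [DS, Corollary 1.3 and Proposition 3.13].** For $g\notin\Delta_p$ and $m\in Q_p$, the product $\prod_j\eta_j^m$ equals $\pm\prod_wR_{\Gamma(w)}(g)^{e_w\langle w,m\rangle}$. The sign is continuous in $g$ and multiplicative in $m$. So for a constant $\epsilon_p\in\frac12N_p$,
$$\prod_j\eta_j^m=\mathbf e(\langle\epsilon_p,m\rangle)\prod_\Gamma R_\Gamma(g)^{\langle\nu_\Gamma,m\rangle}.\tag{1}$$

**Khovanskii [Kh].** Consider generic equations indexed by a set $E$, with $\operatorname{rk}L_I\ge|I|$ for all $I\subseteq E$. The number of irreducible components of their zero set is the mixed volume, in $M_I$, of the largest tight subset $I\subseteq E$. In particular, the zero set is nonempty, and it is irreducible if $I=\emptyset$.

We also use two standard topological facts. Removing a proper subvariety from a smooth connected variety induces a surjection on $\pi_1$. The *meridians* of an irreducible hypersurface, meaning small positive loops around its general points joined to the base point, form one conjugacy class.

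## 4. Three lemmas

**Lemma 5.** Let $\Lambda\subseteq M$ be a sublattice. The following hold for all systems $c$ outside some hypersurface.

(a) For each root $x$, the derivative of $x|_\Lambda$ with respect to $c_{i,\alpha}$ is nonzero if and only if $i\in I(\Lambda)$.

(b) If two roots agree on $\Lambda$, then so do their analytic continuations, and they also agree on $L_{I(\Lambda)}$.

*Proof.* The incidence variety $X$ of pairs $(x,c)$ with $x$ a root of $c$ is a vector bundle over the torus, so it is irreducible. Put $\ell_i=\sum_\alpha c_{i,\alpha}x^\alpha\alpha$. Since $0\in A_i$, the map
$$(\ell_1,\dots,\ell_n):X\to\prod_i(L_{\{i\}}\otimes\mathbb C)\tag{2}$$
is a linear surjection on each fibre of this bundle.

At a nondegenerate root, the $\ell_i$ form a basis of $M\otimes\mathbb C$. For $m\in M$, write $m=\sum b_i\ell_i$. Differentiating the equations gives
$$x^{-m}\,\partial x^m/\partial c_{i,\alpha}=-b_i\,x^\alpha.\tag{3}$$

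By (2), the rational function $b_i$ vanishes identically exactly when $m$ and the $\ell_j$ with $j\ne i$ are dependent for all choices of $\ell_j\in L_{\{j\}}\otimes\mathbb C$. Rado's theorem says that subspaces have independent representatives exactly when every $k$ of them span dimension at least $k$. So $b_i\equiv0$ exactly when $\operatorname{rk}(L_I+\mathbb Zm)\le|I|$ for some $I\not\ni i$. This is equivalent to $i\notin I(\mathbb Zm)$.

The set $I(\Lambda)$ is the union of the $I(\mathbb Zm)$ over a basis of $\Lambda$. Discard the systems at which one of the corresponding nonzero functions $b_i$ vanishes at some root. This gives (a).

Over a Zariski open set of systems, ordered pairs of roots form a finite unramified cover. On each component of this cover, agreement on $\Lambda$ holds either identically or on a proper subvariety. Discard the images of these proper subvarieties. Roots $x,x'$ that agree on $\Lambda$ then agree identically on it. By (3), $b_ix^\alpha=b_i'x'^\alpha$ for all $\alpha\in A_i$. Taking $\alpha=0$ gives $b_i=b_i'$. For $i\in I(\Lambda)$ we may choose $m\in\Lambda$ with $b_i\neq0$, so $x=x'$ on $A_i$. ∎

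For $g\notin\Delta_p$, let $Y\subset\mathrm{Hom}(Q_p,\mathbb C)$ be the set of logarithms of the roots of $g$. It consists of $d_p$ cosets of $N_p$. For $y,y'$ in different cosets, the *reflection* in $y,y'$ exchanges $y+v$ with $y'+v$ for all $v\in N_p$ and fixes the other cosets.

The reflections in $y,y'$ and in $y,y'+v$ compose to opposite translations of two cosets by $v$. Hence, once coset representatives are chosen, the reflections generate
$$\Big\{(u,\pi)\in N_p\wr\mathfrak S_{d_p}:\ \sum_ju(j)=0\Big\}.\tag{4}$$

**Lemma 6.** Suppose $d_p\ge2$. Then $\Delta_p$ has a hypersurface component $H^0$, whose general member has a degenerate root, such that the meridians of $H^0$ induce exactly the reflections of $Y$.

*Proof.* Number the equations of the block $1,\dots,k$, and let $\bar L_i$ be the lattice generated by $\bar A_i$. Apply Lemma 5(b) to $\bar{\mathcal A}_p$, which is neither lacunary nor triangular. It shows that distinct roots of a generic $g$ differ on every $\bar L_i$.

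*Transitivity on pairs.* Let $\Omega$ be the set of pairs $(y,y')\in\mathrm{Hom}(Q_p,\mathbb C)^2$ such that $y-y'$ is integral on no $\bar L_i$. It is the complement of a proper analytic subset, so it is connected.

For $(y,y')\in\Omega$, the $2k$ linear conditions $g(\mathbf e(y))=g(\mathbf e(y'))=0$ are independent. The triples $(y,y',g)$ satisfying them therefore form a connected complex manifold. Its part over a dense Zariski open set of systems $g$ is still connected. That part is the covering whose fibre is the set of ordered pairs in different cosets of $Y$. So monodromy is transitive on these pairs.

*One reflection.* For generic $g_2,\dots,g_k$, the curve $C=\{g_2=\dots=g_k=0\}$ is smooth, and it is irreducible by Khovanskii's theorem. Map $C$ to projective space by the monomials in $\bar A_1$. A general hyperplane pulls back to $d_p$ points with distinct images. So the map is birational onto a curve of degree $d_p\ge2$.

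By biduality, a general tangent hyperplane to this curve is simply tangent at one point, is transverse elsewhere, and avoids any given finite set. It gives a system $g^0$ with one double root and $d_p-2$ simple roots.

Near the double root, the implicit function and Weierstrass preparation theorems put the incidence variety in the form $t^2=\delta(g)$. The incidence variety is smooth, so $d\delta\ne0$. Let $H^0$ be the component of $\Delta_p$ containing the germ $\{\delta=0\}$. A small loop around this germ exchanges two roots, while all roots stay in small balls. It therefore acts on logarithms as a reflection. By transitivity on pairs, its conjugates give all reflections. ∎

Let $\mathcal A_p\subseteq\mathcal A$ index the coefficients of the equations in $J_p$. For a character $s$ of $\Lambda_p$, define the surjective linear map
$$\mathrm{ev}_s:\mathbb C^{\mathcal A_p}\to\mathbb C^{\bar{\mathcal A}_p},\qquad \mathrm{ev}_s(c)_{i,a}=\sum_{\bar\alpha=a}c_{i,\alpha}\,s^{\alpha-\bar\alpha}.$$
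A point $x$ satisfies the equations of block $p$ exactly when $x|_{Q_p}$ is a root of $\mathrm{ev}_s(c)$, where $s=x|_{\Lambda_p}$.

The zero set of $R_\Gamma$ is invariant under scaling each equation and under torus translations. Consequently, in the terms $c^k s^{\sum k_{i,\alpha}(\alpha-\bar\alpha)}$ of $R_\Gamma(\mathrm{ev}_sc)$, the degrees $\sum_\alpha k_{i,\alpha}$ and the weight $\sum k_{i,\alpha}\bar\alpha$ are the same for all terms. Two exponents of $s$ therefore differ by an element of $L[\widetilde\Gamma]\cap\Lambda_p=\Lambda_\Gamma$. Thus
$$R_\Gamma(\mathrm{ev}_sc)=s^{\mu_\Gamma}\,r_\Gamma(s,c),\tag{5}$$
where $r_\Gamma$ depends only on $s|_{\Lambda_\Gamma}$ and on the coefficients in $\widetilde\Gamma$. For fixed $s$, it is an irreducible polynomial in $c$, since $\mathrm{ev}_s$ is a linear surjection.

For any hypersurface component $H$ of $\Delta_p$, let $\Gamma(H)$ be the set of variables in its equation, and let $\widetilde\Gamma(H)\subseteq\mathcal A_p$ be the preimage of that set. Put
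$$\Lambda_H=L[\widetilde\Gamma(H)]\cap\Lambda_p,\qquad H_s=\mathrm{ev}_s^{-1}(H).$$
The hypersurface $H_s$ is irreducible, and its equation involves exactly the variables $\widetilde\Gamma(H)$.

**Lemma 7.** (a) $\Gamma(\{R_\Gamma=0\})=\Gamma$ for every wall $\Gamma$. Also $\Gamma(H^0)=\bar{\mathcal A}_p$, so $\Lambda_{H^0}=\Lambda_p$.

(b) If $H_s=H'_{s'}$, then $\Gamma(H)=\Gamma(H')$ and $s=s'$ on $\Lambda_H$.

*Proof.* At a general point $g\in H$, the conormal vector has support $\Gamma(H)$. We claim that its entries on this support have the form $b_i\eta^a$, for some scalars $b_i$ and some point $\eta$ of the torus. There are two cases.

*Case 1: a general $g\in H$ has a face system $g^w$ with a root $\eta$.* Then $H$ contains the linear space $\{g':g'^w(\eta)=0\}$, which passes through $g$. The conormal annihilates this space, and the claim follows.

If $H=\{R_\Gamma=0\}$ with $\Gamma$ indexed by $E$, this also shows that $\Gamma(H)$ is the subfamily indexed by some $E'\subseteq E$. Suppose $E'\ne E$. By minimality of $E$, a generic system on this subfamily has a root. Extending that system by zero shows that $R_\Gamma$ vanishes identically, a contradiction.

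*Case 2: a general $g\in H$ has a degenerate root.* Let $X$ now be the incidence variety of $\bar{\mathcal A}_p$. Some divisor in the critical locus of $X\to\mathbb C^{\bar{\mathcal A}_p}$ dominates $H$. At a general point $(\eta,g)$ of this divisor, the image of the differential is a proper subspace containing $T_gH$, so it equals $T_gH$. The vectors $\ell_i$ of (2) satisfy a nontrivial relation $\sum b_i\ell_i=0$, and the covector $(b_i\eta^a)$ annihilates this image. This proves the claim.

Let $E$ be the support of $b$, and let $\bar L_E=\sum_{i\in E}\bar L_i$. For fixed $b$, the relation $\sum b_i\ell_i=0$ has codimension $\operatorname{rk}\bar L_E$ in $X$, by (2). Letting $b$ vary up to scale gives a locus of codimension at least $\operatorname{rk}\bar L_E-|E|+1$. For $E\ne J_p$ this is at least $2$, since $\bar{\mathcal A}_p$ is not triangular. Hence all $b_i$ are nonzero, which completes (a).

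By the claim, the conormal to $H_s$ at a general point has support $\widetilde\Gamma(H)$ and entries $b_i\xi^\alpha$, where $\xi=(s,\eta)$ is a character of $\Lambda_p\oplus Q_p$. The support determines $\Gamma(H)$. Ratios of entries with the same $i$ determine $\xi$ on $L[\widetilde\Gamma(H)]$, and hence $s$ on $\Lambda_H$. This proves (b). ∎

## 5. Proof of Theorem 1

### Step 0. Genericity

Call $c$ *good* if $\mathrm{ev}_s(c)\notin\Delta_p$ for every $p$ and for the restriction $s$ to $\Lambda_p$ of every root of the subsystem $I_{p-1}$. Since each $\mathrm{ev}_s$ is surjective, induction on $p$ shows that generic systems are good.

Choose a hypersurface $\Delta\subset\mathbb C^{\mathcal A}$ containing all systems that are not good, and all systems excluded by Lemma 5 for the lattices $\Lambda_p$ and $\Lambda_\Gamma$. Put $U=\mathbb C^{\mathcal A}\setminus\Delta$. Let $\Pi_{\mathcal B}$ be the image of $\pi_1(U\cap(f+\mathbb C^{\mathcal B}),f)$ in $\pi_1(U,f)$. For generic $f$, the following hold for all $\mathcal B$.

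**(G1)** The reduced equation of $\Delta$ stays squarefree on $f+\mathbb C^{\mathcal B}$. Each irreducible factor involving a variable of $\mathcal B$ stays nonconstant there.

**(G2)** The subgroup $\Pi_{\mathcal B}$ is normal.

Property (G1) holds because we are in characteristic zero. For (G2), the projection $U\to\mathbb C^{\mathcal A\setminus\mathcal B}$ is a locally trivial fibration over a dense Zariski open set [Ve]. The image of the fundamental group of a fibre is normal in that of the total space, which surjects onto $\pi_1(U)$.

By (G1) and (G2), $\Pi_{\mathcal B}$ contains *all* meridians of every component of $\Delta$ whose equation involves a variable of $\mathcal B$.

### Step 1. The bijection

For $z\in Z$, put $z_p=z|_{Q_p}$ and $s_p=\mathbf e(z)|_{\Lambda_p}$. The character $s_p$ is determined by $z_1,\dots,z_{p-1}$. Given these, $z_p$ can be any element of the set $Y_{s_p}$ of logarithms of roots of $\mathrm{ev}_{s_p}(f)$.

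For each character $s$ of $\Lambda_p$ that occurs, choose coset representatives $y_{s,1},\dots,y_{s,d_p}$ in $Y_s$. The equations
$$z_p=y_{s_p,j_p}+v_p$$
define an $N$-equivariant bijection $z\leftrightarrow(j,v)$ between $Z$ and $\mathcal Z$.

*Claim.* For tight $I$, the following are equivalent, and they imply $z-z'=v-v'$ on $M_I$:

(i) $z-z'$ is integral on $L_I$;

(ii) $j_q=j'_q$ whenever $J_q\subseteq I$, and $v-v'$ is integral on $L_I$.

Assume (i), and let $J_q\subseteq I$. Then $s_q=s'_q$ and $z_q-z_q'\in N_q$. So $j_q=j'_q$ and $z_q-z'_q=v_q-v'_q$. These $Q_q$ span $M_I$ over $\mathbb Q$, so $z-z'=v-v'$ on $M_I$, and (ii) follows.

Assume (ii), and treat the blocks $J_q\subseteq I$ in increasing order. By induction, $z-z'=v-v'$ on $M_{I\cap I_{q-1}}=M_I\cap M_{I_{q-1}}$, which contains $\Lambda_q$. Since $\Lambda_q\subseteq L_I$, we get $s_q=s'_q$, and hence $z_q-z'_q=v_q-v'_q$. So $z-z'=v-v'$ on $M_I$, and (i) follows. This proves the claim.

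Let $\Lambda$ be $\Lambda_p$ or $\Lambda_\Gamma$. The claim and Lemma 5(b) give
$$\mathbf e(z)|_\Lambda=\mathbf e(z')|_\Lambda\iff\zeta\sim_\Lambda\zeta',\qquad\text{and in that case } z-z'=v-v'\text{ on }\Lambda.\tag{6}$$
We thus identify $S_p$ and $S_\Gamma$ with the sets of restrictions of roots to $\Lambda_p$ and $\Lambda_\Gamma$.

For $s\in S_p$, let $\hat s$ be the restriction to $\Lambda_p$ of the element of $Z$ with coordinates $(j^s,v^s)$. It is a logarithm of $s$, and it depends only on the choices made at levels below $p$. By (6), for $z$ of class $s$,
$$\kappa_p(z)=\sum_\Gamma\langle z-\hat s,\mu_\Gamma\rangle\,\nu_\Gamma.\tag{7}$$

Choose logarithms $\rho_\Gamma(s)$ of $r_\Gamma(s,f)$ that depend only on $s|_{\Lambda_\Gamma}$. By (1) and (5), the identity
$$\sum_jy_{s,j}=\epsilon_p+\sum_\Gamma\big(\rho_\Gamma(s)+\langle\hat s,\mu_\Gamma\rangle\big)\nu_\Gamma\tag{8}$$
holds modulo $N_p$. For $p=1,\dots,r$ in turn, change each $y_{s,1}$ by an element of $N_p$ so that (8) holds exactly. This fixes the bijection, independently of $\mathcal B$.

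### Step 2. Monodromy satisfies (W) and (V)

Let a loop $c(\tau)$, $0\le\tau\le1$, in $U\cap(f+\mathbb C^{\mathcal B})$ induce $\sigma$. Continue $z\in Z$ along it as $z(\tau)$. Put $s(\tau)=\mathbf e(z(\tau))|_{\Lambda_p}$, with endpoints $s=s(0)$ and $s'=s(1)$. By Lemma 5(b), the path $s(\tau)$ depends only on $s$.

Continuation along $\mathrm{ev}_{s(\tau)}(c(\tau))$ is an $N_p$-equivariant bijection $Y_s\to Y_{s'}$. Write it as
$$y_{s,j}\mapsto y_{s',\pi_s(j)}+u_s(j).$$
This is the formula in (W). The subsystem $F$ is fixed, so $z(\tau)|_{M_F}$ is constant. The data at frozen blocks are therefore trivial.

Continue $\rho_\Gamma(s)$ as a logarithm of $r_\Gamma(s(\tau),c(\tau))$. It ends at $\rho_\Gamma(s')+t_\Gamma(s)$ for an integer $t_\Gamma(s)$. By Lemma 5(b), this integer depends only on $s|_{\Lambda_\Gamma}$. If $\Gamma$ is not active, then $s(\tau)|_{\Lambda_\Gamma}$ and the coefficients in $\widetilde\Gamma$ are constant, so $t_\Gamma=0$.

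The two sides of (8) remain equal under continuation, because their difference is continuous and lies in $N_p$. At $\tau=1$ this gives
$$\sum_jy_{s',j}+\sum_ju_s(j)=\epsilon_p+\sum_\Gamma\big(\rho_\Gamma(s')+t_\Gamma(s)+\langle\hat s+\sigma z-z,\mu_\Gamma\rangle\big)\nu_\Gamma.$$
Subtracting (8) for $s'$ and applying (7) gives (V).

### Step 3. Loops that belong to $\Pi_{\mathcal B}$

Let $P=f+\mathbb C^{\mathcal A_p}$, which we identify with $\mathbb C^{\mathcal A_p}$. Loops in $U\cap P$ act trivially on the levels below $p$. Let $H$ be a hypersurface component of $\Delta_p$, and let $s\in S_p$. Then $H_s$ is a component of $\Delta\cap P$.

*Claim.* If $\widetilde\Gamma(H)\cap\mathcal B\ne\emptyset$ or $\Lambda_H\not\subseteq M_F$, then every meridian of $H_s$ in $U\cap P$ belongs to $\Pi_{\mathcal B}$.

Apply (G1) to the slice $P$. At a general point $q\in H_s$, the hypersurface $\Delta$ is smooth and transverse to $P$. So these loops are meridians of the component $\Delta'$ of $\Delta$ through $q$. By Step 0, it suffices to show that the equation of $\Delta'$ involves a variable of $\mathcal B$.

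Let $s(c)$ be the local continuation of $s$. It depends only on the coefficients of the subsystem $I_{p-1}$. Near $q$, the smooth hypersurface $\Delta'$ contains, and hence equals,
$$\{c:\mathrm{ev}_{s(c)}(c)\in H\}.$$
Suppose that its equation involves no variable of $\mathcal B$. Then this germ is invariant under small translations in $\mathbb C^{\mathcal B}$.

Translating the variables in $\mathcal B\cap\mathcal A_p$ shows that $\widetilde\Gamma(H)\cap\mathcal B=\emptyset$. Translating a moving coefficient of the subsystem $I_{p-1}$ leaves the irreducible hypersurface $H_{s(c)}$ unchanged near $q$, and hence everywhere. By Lemma 7(b), it leaves $s(c)|_{\Lambda_H}$ unchanged. By Lemma 5(a), the tight set $I(\Lambda_H)\subseteq I_{p-1}$ then has no moving coefficient. So $\Lambda_H\subseteq M_F$. Both alternatives in the hypothesis fail, and the claim follows.

### Step 4. The elements acting trivially below level $p$

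Fix a non-frozen block $p$. Let $\mathcal K\subseteq(N_p\wr\mathfrak S_{d_p})^{S_p}$ be the group of level-$p$ data of those elements of $\widetilde G_{\mathcal B}$ that are trivial below level $p$. We show that $\mathcal K$ contains every family $(u_s,\pi_s)_{s}$ such that
$$\sum_ju_s(j)=\sum_{\Gamma\text{ active}}t_\Gamma(s)\,\nu_\Gamma\tag{9}$$
for some functions $t_\Gamma:S_\Gamma\to\mathbb Z$.

*Families with all sums zero.* If $d_p=1$, there is nothing to prove. If $d_p\geq 2$, then $H^0$ satisfies the hypothesis of Step 3. Otherwise, by Lemma 7(a), the block would have no moving coefficient and $\Lambda_p\subseteq M_F$. Then $\operatorname{rk}L_{F\cup J_p}\le|F|+|J_p|$, contradicting the maximality of $F$.

Fix $s\in S_p$. For $s'\ne s$, Lemma 7 shows that a general point of $H^0_s$ lies outside $\mathrm{ev}_{s'}^{-1}(\Delta_p)$. So the meridians of $H^0_s$ act trivially on $Y_{s'}$.

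The map $\mathrm{ev}_s$ sends these meridians to meridians of $H^0$. It also induces a surjection
$$\pi_1(U\cap P)\to\pi_1(\mathbb C^{\bar{\mathcal A}_p}\setminus\Delta_p),$$
because $U\cap P$ is Zariski open in the product of the target space with a vector space. By Lemma 6, the meridians of $H_s^0$ therefore induce all reflections of $Y_s$. By (4), $\mathcal K$ contains all families whose sums are zero.

*The sums.* Let $\Gamma$ be an active wall, let $H=\{R_\Gamma=0\}$, and let $s\in S_p$. By Step 3, a meridian of $H_s$ gives an element of $\mathcal K$. By Lemma 7, the winding number of the irreducible polynomial $r_{\Gamma'}(s',\cdot)$ along this meridian is $1$ if $\Gamma'=\Gamma$ and $s'=s$ on $\Lambda_\Gamma$. It is $0$ otherwise.

Apply the computation of Step 2 to this loop. The $\kappa_p$ terms cancel, since the lower levels are fixed. So the element satisfies (9), with $t_\Gamma$ the indicator function of $s|_{\Lambda_\Gamma}$ and all other $t_{\Gamma'}$ zero. These elements, together with the families whose sums are zero, generate all solutions of (9).

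### Step 5. Conclusion

Let $\sigma$ satisfy (W) and (V). We find, by induction on $p$, an element of $\widetilde G_{\mathcal B}$ that agrees with $\sigma$ on all levels up to $p$. Suppose $g\in\widetilde G_{\mathcal B}$ agrees with $\sigma$ below level $p$. If block $p$ is frozen, they also agree at level $p$.

Otherwise, $\kappa_p(g\zeta)=\kappa_p(\sigma\zeta)$ for all $\zeta$. The sum map $N_p\wr\mathfrak S_{d_p}\to N_p$ is a homomorphism. Subtracting (V) for $g$ from (V) for $\sigma$ shows that the family $(g_s^{-1}\sigma_s)_s$ satisfies (9). By Step 4, it is realized by some $k\in\widetilde G_{\mathcal B}$ that is trivial below level $p$. Then $gk$ agrees with $\sigma$ up to level $p$. Hence $\sigma\in\widetilde G_{\mathcal B}$.

The same induction shows that any solution given only on the levels below $p$ comes from some $g\in\widetilde G_{\mathcal B}$. Condition (V) for $g$ shows that $\kappa_p(g\zeta)-\kappa_p(\zeta)$ depends only on the class $s$ of $\zeta$. This proves the last assertion of the theorem. ∎

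## 6. Proofs of the corollaries

**Corollary 2.** Here $r=1$, $F=\emptyset$, $\Lambda_1=0$ and $\kappa_1=0$, and $S_1$ is a point. Condition (V) says that $\sum_j u(j)$ lies in the lattice generated by the $\nu_\Gamma$ with $\Gamma\cap\mathcal B\ne\emptyset$. Reduce modulo $N$. ∎

**Corollary 3.** If $Q=M$, then $\mathcal Z/N=\prod_p[d_p]$ and $S_p=\prod_{J_q\subseteq I(\Lambda_p)}[d_q]$. By the last assertion of Theorem 1, the permutations $\pi_s$ at non-frozen blocks are arbitrary. ∎

**Corollary 4.** The incidence variety over $f+\mathbb C^{\mathcal B}$ is an affine bundle over the zero set of the equations with no moving coefficient. By Khovanskii's theorem it has $D_F$ components, so there are at most $D_F$ orbits. Each of the $D_F$ roots of the subsystem $F$ extends to a root of $f$, as one sees by taking a chain through $F$. Restriction to $M_F$ is invariant under $G_{\mathcal B}$, so there are exactly $D_F$ orbits.

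Suppose $D_F=1$. If $D\le2$, transitivity gives $G_{\mathcal B}=\mathrm{Sym}(V)$. Suppose instead that $D=d_p\geq3$. Since $D=[M:Q]\prod_q d_q$, we have $Q=M$. Block $p$ is not frozen, by transitivity, so Corollary 3 gives $G_{\mathcal B}=\mathrm{Sym}(V)$.

Conversely, suppose $G_{\mathcal B}=\mathrm{Sym}(V)$. Then $D_F=1$, and we may assume $D\ge3$. Restricting roots to the lattices
$$M_{I_{p-1}}\subset M_{I_{p-1}}\oplus Q_p\subseteq M_{I_p}\qquad(1\le p\le r)$$
gives a tower of $G_{\mathcal B}$-sets. Its fibre sizes are $d_p$ and $h_p=[M_{I_p}:M_{I_{p-1}}\oplus Q_p]$. By primitivity, one of these numbers equals $D$. If $h_p=D$, then $G_{\mathcal B}$ commutes with a simply transitive action of the character group of $M_{I_p}/(M_{I_{p-1}}\oplus Q_p)$. It is then abelian, which is impossible. So $d_p=D$ for some $p$. ∎

## 7. Trace tests

Fix $\gamma\in M\setminus\{0\}$, and take $f$ generic enough that Lemma 5 also holds for $\mathbb Z\gamma$. For $S\subseteq V$, let $\Sigma(S)$ be the germ of $\sum_{x\in S}x^\gamma$ on $f+\mathbb C^{\mathcal B}$.

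Say that $S$ *passes* if this germ is invariant under $G_{\mathcal B}$, or equivalently is a rational function. This is the test of [BBBY]. The test of [BB] applies when $\Sigma(V)$ is affine linear, and asks whether $\Sigma(S)$ is too. The proofs below show that both corollaries also hold for that test whenever it applies.

**Corollary 8.** In the setting of Corollary 2, suppose $d\ge2$, and let $O_1,\dots,O_d$ be the $K$-orbits in $V$.

- If $\gamma\in L_{[n]}$, then $S$ passes if and only if all the numbers $|S\cap O_j|$ are equal.
- If $\gamma\notin L_{[n]}$, then $S$ passes if and only if $\Sigma(S\cap O_j)=0$ for every $j$.

*Proof.* View $K$ as a subgroup of the torus, and choose $x_j\in O_j$. Then $\Sigma(S)=\sum_jw_jx_j^\gamma$, where $w_j=\sum_{h\in K:\,hx_j\in S}h^\gamma$ is a constant.

For $i\neq j$ and $h\in K$, Corollary 2 shows that $G_{\mathcal B}$ contains the $K$-equivariant exchange of $x_i$ and $hx_j$ that fixes the other orbits. It subtracts
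$$(w_i-h^{-\gamma}w_j)\big(x_i^\gamma-(hx_j)^\gamma\big)$$
from $\Sigma(S)$. The second factor is nonzero by Lemma 5(b). So if $S$ passes, then $w_i=h^{-\gamma}w_j$ for all $h\in K$.

If $\gamma\in L_{[n]}$, this says that the numbers $w_j=|S\cap O_j|$ are equal. Otherwise some $h^\gamma\neq1$, so all $w_j$ vanish. Conversely, under either condition, $\Sigma(S)$ is a constant multiple of $\Sigma(V)$. ∎

**Corollary 9.** Suppose that $Q=M$, that $I_0,\dots,I_r$ are the only tight sets, and that some coefficient in block $1$ moves. Let $V_{j_1\dots j_p}$ be the set of roots whose first $p$ coordinates in $\prod_q[d_q]$ are $j_1,\dots,j_p$. Then the following are equivalent.

(i) Only $\emptyset$ and $V$ pass.

(ii) For every $p$ with $d_p\ge2$, some two sets $V_{j_1\dots j_p}$ that differ only in the index $j_p$ have different traces.

*Proof.* The set $I(\Lambda_p)\cup J_p$ is tight, so $I(\Lambda_p)=I_{p-1}$. Also $F=\emptyset$. By Corollary 3, $G_{\mathcal B}$ is the full automorphism group of the rooted tree whose vertices are the sets $V_{j_1\dots j_p}$. By analytic continuation, at each level either all pairs of siblings have equal traces or none do.

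Suppose siblings have equal traces at a level with $d_p\ge2$. Choose one sibling from each family and let $S$ be their union. Then $S$ is nonempty and proper, and $\Sigma(S)=\Sigma(V)/d_p$. So (i) fails.

Now assume (ii), and let $S$ be nonempty and proper. Take the least $p$ such that $S$ is a union of vertices of level $p$. There are siblings $V'\subseteq S$ and $V''\subseteq V\setminus S$ at that level. Exchanging them changes the trace by $\Sigma(V'')-\Sigma(V')\ne0$. So $S$ does not pass. ∎

For example, [BB] uses the triangular system
$$a_0+a_1x+a_2x^2=0,\qquad b_0+b_1x+(c_0+c_1x+c_2x^2)y+c_3y^2=0$$
to show that the test with the trace of $x$ can fail. It leaves open whether further problematic subsets always exist for triangular supports.

Take the trace of $y$ instead, and move only $a_0$. The full trace is affine linear in $a_0$. The traces over the two roots $x,x'$ of the first equation differ by $\pm(x-x')(c_1-c_2a_1/a_2)/c_3\ne0$. By Corollary 9, the affine linear test has no false positives on this triangular support.
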